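\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathfrak d}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Quasi-triviality of bi-Hamiltonian structures\\
with non-semisimple dispersionless limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin, Liu and Zhang proved that every dispersive deformation of a
semisimple Poisson pencil of hydrodynamic type is removed by a change of
variables rational in the derivatives. We extend this theorem to pencils of
arbitrary Jordan type with non-constant eigenvalues, under a linear
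non-resonance condition. The result covers every Frobenius manifold whose
spectrum contains neither $1/2$ nor $3/2$. Using compatible trios we also
construct deformations that cannot be removed. They show that the condition is
necessary for two-component pencils and for regular Frobenius manifolds of
charge different from $1$, and they confirm a suggestion of Della Vedova,
Lorenzoni and Savoldi.
\end{abstract}

\section{Introduction}

The dispersion of the KdV equation can be eliminated if derivatives are allowed
in denominators. A substitution
$u=v+\frac{\epsilon^2}{24}(\log v_x)_{xx}+O(\epsilon^4)$ relates the pencils
\[
 (v-\lambda)\p+\tfrac12v_x\qquad\text{and}\qquad
 (u-\lambda)\p+\tfrac12u_x+\tfrac{\epsilon^2}{8}\p^3 ,
\]
where $\p$ is the total $x$-derivative. This property is called
\emph{quasi-triviality}. It is one of the axioms of the classification
programme of Dubrovin and Zhang \cite{DZ}. By the main theorem of \cite{DLZ} it
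holds automatically when the dispersionless limit is semisimple.

The KdV pencil is assembled from three mutually compatible homogeneous
operators. Olver and Rosenau \cite{OR} drew attention to such trios. Lorenzoni,
Savoldi and Vitolo \cite{LSV} classified them in two components, for a
non-degenerate third member of order two or three, and named the resulting
pencils \emph{of KdV type}. Consider the trio
\begin{equation}\label{trio}
 P_1=\begin{pmatrix}0&\p\\ \p&0\end{pmatrix},\quad
 P_2=\begin{pmatrix}0&u\p-u_x\\ u\p+2u_x&-2v\p-v_x\end{pmatrix},\quad
 R_3=\begin{pmatrix}0&0\\0&\p^3\end{pmatrix}.
\end{equation}
The pencil $P_2-\lambda P_1$ has a Jordan block, and we shall see that
$P_2+\epsilon^2R_3-\lambda P_1$ is \emph{not} quasi-trivial.

We ask for which non-semisimple pencils the theorem of \cite{DLZ} survives.
The closest earlier work is by Della Vedova, Lorenzoni and Savoldi \cite{DLS}.
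They treated the linear two-component pencils up to order $\epsilon^2$. To that
order they proved quasi-triviality in all but two cases. In those two cases
their computations suggested that it fails, and they left the question open.
Here we allow any number of components and any Jordan type, and we work to all
orders.

Let
\[
 P_\lambda=P_2-\lambda P_1=g^{ij}_\lambda\p+\Gamma^{ij}_{\lambda,k}u^k_x,
 \qquad \det g_1\ne0,
\]
be a Poisson pencil of hydrodynamic type in $u^1,\dots,u^n$. We assume that the
eigenvalues of $g_2g_1^{-1}$ are non-constant, and we work with holomorphic
germs at a generic point. Thus the eigenvalues $r_i$ are holomorphic, have
constant multiplicities, and satisfy $r_i\neq r_j$ and $dr_i\ne0$ at that
point. A \emph{deformation} is a Poisson pencil
\begin{equation}\label{def}
 \Pi_\lambda=P_\lambda+\sum_{k\ge2}\epsilon^k(\Pi_{2,k}-\lambda\Pi_{1,k}),
\end{equation}
where $\Pi_{a,k}$ is homogeneous of degree $k+1$ and polynomial in the
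derivatives. It is \emph{quasi-trivial} if it is reduced to $P_\lambda$ by a
transformation
\begin{equation}\label{qm}
 u^i\mapsto u^i+\sum_{k\ge1}\epsilon^kF^i_k ,
\end{equation}
where $F_k^i$ is a ratio of homogeneous differential polynomials and has
degree $k$.

Let $\Q$ be the fraction field of the differential polynomials, and write
$u_s=\p^su$. Fix an eigenvalue $r$. Evaluate $P_\lambda$ on the \emph{generic
curve} $u(x)=\sum u_sx^s/s!$, with $\lambda=r(u(0))$. This gives an ordinary
differential operator which is singular at $x=0$. A \emph{point solution} is a
covector
\[
 \varphi=\sum_{k=0}^{M}\varphi_k\,\delta^{(k)}(x),\qquad \varphi_k\in\Q^n,
\]
with $P_\lambda\varphi=0$. We call $r$ \emph{resonant} if some non-zero point
solution satisfies
\begin{equation}\label{reson}
 \varphi\cdot u_x=c\,\delta'(x),\qquad c\in\Q ,
\end{equation}
where $c=0$ is allowed. Simple eigenvalues are never resonant. We prove the
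following four theorems.

\begin{theorem}\label{th1}
If no eigenvalue is resonant, every deformation of $P_\lambda$ is
quasi-trivial. The reducing transformation can be chosen with $F_1=0$. It then
takes every system $u_t=X_1+\sum_{k\ge2}\epsilon^kX_{k+1}$, $\deg X_k=k$, that
preserves $\Pi_\lambda$ to its dispersionless limit $u_t=X_1$.
\end{theorem}

For Frobenius manifolds \cite{D} there is a more explicit statement. Let
$\langle\,,\rangle$ be the metric, $\circ$ the product, $e$ the unit, $E$ the
Euler field and $\hat c$ the charge. Put $U=E\circ{}$ and
$\mu=1-\hat c/2-\nabla E$. In flat coordinates, with covectors identified with
vectors, the pencil is
\begin{equation}\label{frob}
 P_\lambda\theta=(U-\lambda)\theta_x+u_x\circ(\tfrac12+\mu)\theta .
\end{equation}

\begin{theorem}\label{th2}
Suppose that for no eigenvalue $r$ of $U$ is there a meromorphic vector field
$\phi$, possibly zero, with
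\begin{equation}\label{F}
 \mu\phi=\tfrac12\phi,\qquad\langle\phi,e\rangle=0,\qquad
 (U-r)\phi=(\mu-\tfrac32)\grad r .
\end{equation}
This is so if neither $\frac12$ nor $\frac32$ is an eigenvalue of $\mu$. Then
the conclusions of Theorem~\ref{th1} hold for \eqref{frob}. Moreover the $F_k$
are polynomials in the derivatives and in $\det(u_x\circ{})^{-1}$, with
coefficients meromorphic in $u$.
\end{theorem}

\begin{theorem}\label{th3}
Let $r$ be a resonant eigenvalue with a single Jordan block. Suppose that the
block has size $2$, or that the pencil is \eqref{frob} with $\hat c\neq1$. Then
near a generic point there is, for every $k\ge2$, a deformation that begins at
order $\epsilon^k$ and is not quasi-trivial.
\end{theorem}

Call a pencil \emph{regular} if each eigenvalue has a single Jordan block. The
condition of Theorem~\ref{th1} is therefore necessary and sufficient for
regular pencils with blocks of size at most $2$. The condition of
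Theorem~\ref{th2} is necessary and sufficient for regular Frobenius manifolds
with $\hat c\ne1$. In two components the exceptions can be listed.

\begin{theorem}\label{th4}
A two-component pencil with a double non-constant eigenvalue can be written as
\begin{equation}\label{two}
 P_1=\begin{pmatrix}0&\p\\ \p&0\end{pmatrix},\qquad
 P_2=\begin{pmatrix}0&r\p+bu_x\\ r\p+(r'-b)u_x&h\p+\frac12h_x\end{pmatrix},
\end{equation}
where $h=2bv+c$ and $r,b,c$ are functions of $u$. All its deformations are
quasi-trivial, except precisely when
\[
 \text{\rm(i) $b=r'$ and $c/b$ is constant,}\qquad\text{or}\qquad
 \text{\rm(ii) $b=-r'$ is constant.}
\]
\end{theorem}

The negative results have a parallel in the idea of \cite{OR,LSV}. One looks for a third
homogeneous object compatible with $P_1$ and $P_2$, which is a linear problem,
and adds it to an object of order one. In \cite{LSV} the third member is a
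bivector, and it is added to $P_1$ or $P_2$. We also let it be a vector field,
and add it to the generator of $x$-translations. The positive results come from
solving the linearized deformation problem in all degrees with rational coefficients. We
do this by taking residues in $\lambda$.

The use of a complex depending on $\lambda$ goes back to \cite{B,LZ13,CPS}, and
the logarithmic Hamiltonians needed at order $\epsilon^2$ to \cite{LZ05,DLS}.
Changes of the space direction inside a bi-Hamiltonian hierarchy are studied in
\cite{LWZ}. The jet coordinates of Section~\ref{sec:frob} are essentially the
ancestor variables of Gromov--Witten theory, see \cite{G2}.

We do not claim that non-resonance is necessary for every Jordan type. Constant
eigenvalues, and terms of order $\epsilon$ in \eqref{def}, are not treated.

Section~2 sets up the residues and Section~3 proves
Theorems~\ref{th1}--\ref{th3}. Section~4 deals with Theorem~\ref{th4}, the trio
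\eqref{trio} and quantum cohomology.

\section{Local multivectors and their residues}

\subsection{Multivectors with rational coefficients}

We use the formalism of \cite{G1,LZ13}. Let $\A$ be the ring of differential
polynomials. Let $R$ be a localization of $\A$ at a set of non-zero homogeneous
elements, and put
\[
 R_\lambda=R[\lambda,\chi^{-1}],\qquad\chi=\prod_i(r_i-\lambda).
\]
For $S=R$ or $S=R_\lambda$, adjoin odd variables
$\theta_{i,s}=\p^s\theta_i$ to obtain an algebra $\hat S$. The space of local
multivectors is $\F(S)=\hat S/\p\hat S$, and the class of $f$ is written
$\int f$. An upper index $p$ denotes the degree in $\theta$, and a lower index
$d$ the number of derivatives. We call $d-p$ the \emph{weight}. The
transformations \eqref{qm} act as exponentials of formal vector fields through
the Schouten bracket.

A Poisson bivector $P$ defines an odd derivation $D$, commuting with $\p$, by
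\[
 Du^i=P^{ij}\theta_j,\qquad D\theta_i=\frac{\delta P}{\delta u^i}.
\]
It satisfies $D^2=0$ and induces $[P,\cdot\,]$ on $\F$. For $P_1$ and
$P_\lambda$ we write $D_1,D_\lambda$ on $\hat S$ and $d_1,d_\lambda$ on $\F$.
All four preserve the weight. In flat coordinates of $g_\lambda$ we have
$D_\lambda\theta=0$. Hence in any coordinates
\begin{equation}\label{Dtheta}
 D_\lambda\theta_i=\Gamma^k_{ij}\,(D_\lambda u^j)\,\theta_k ,
\end{equation}
where $\Gamma^k_{ij}$ is the Levi-Civita connection of $g_\lambda$.

Let $(S,D)$ be $(R,D_1)$ or $(R_\lambda,D_\lambda)$. The metric is invertible
over $S$, so $\hat S$ is freely generated over $S$ by the $\theta_{i,0}$ and
the $Du^i_s$. The subalgebra $\Omega$ generated by $S$ and the $Du_s^i$ is the
de Rham complex of the jet space. Let $\iota_\p$ be the contraction
$Du_s^i\mapsto u^i_{s+1}$ on $\Omega$. The following variant of Getzler's
theorem \cite{G1} is proved in the Appendix.

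\begin{lemma}\label{acyc}
\begin{enumerate}
\item[\rm(a)] $H^p_d(\F(S))=0$ for $d\ge p+2$.
\item[\rm(b)] If $R=\A$, the same holds for $d=p+1\ge2$.
\item[\rm(c)] Every closed element of $\F^1_d(S)$, $d\ge2$, equals
$\int(Dh+\iota_\p\sigma)$ for some $h\in S$ and $\sigma\in\Omega^2$.
\end{enumerate}
\end{lemma}

\subsection{Residues at the eigenvalues}

Suppose that $r_x$ is invertible in $R$ for every eigenvalue $r$. Then $\p$
raises the order of a pole at $\lambda=r$ by exactly one. By partial fractions
and integration by parts, each $Y\in\F(R_\lambda)$ has a unique expression
\[
 Y=Y_++\sum_r\int\frac{r_x}{r-\lambda}\,f_r,\qquad
 Y_+\in\F(R)[\lambda],\quad f_r\in\hat R .
\]
We put $\res_rY=f_r$. This map lowers the weight by one.

For a fixed $r$ define
\[
 \tD=D_\lambda-\frac{D_\lambda r}{r_x}\,\p,\qquad
 \dd f=(\tD f)\big|_{\lambda=r}\quad(f\in\hat R).
\]
Then $\tD r=0$, and $\tD f$ has degree at most one in $\lambda$. The Leibniz
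rule gives
\begin{equation}\label{key}
 D_\lambda\Big(\frac{r_x}{r-\lambda}f\Big)
 =\frac{r_x}{r-\lambda}\tD f+\p\Big(\frac{D_\lambda r}{r-\lambda}f\Big).
\end{equation}
Therefore $\res_r d_\lambda=\dd\res_r$, and $\dd$ is an odd derivation of
$\hat R$ with $\dd^2=0$.

\section{Quasi-triviality and compatible trios}

\subsection{A sufficient condition}

Suppose that $r$, some functions $y_a$ of degree $0$ and some functions $q_j$
of degree $-1$ form a coordinate system on the jet space. Let $K$ be the field
of functions of $r$ and the $y_a$ that belong to $\Q$. We say that $R$ is
\emph{linearized at $r$} if such coordinates exist and
\[
 R=K[q_j][\ell_1^{-1},\dots,\ell_t^{-1}],\qquad \hat R=R\otimes_K\Lambda V .
\]
Here the $\ell_i$ are $K$-linear forms in the $q_j$, and $V\subset\hat R^1_0$
is a $K$-vector space with a subspace $N$ such that:
\begin{itemize}
\item[(L1)] the $\dd y_a$ form a basis of the $R$-module $RN$;
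\item[(L2)] $\dd q_j\in V+RN$, and $\dd V$ lies in the ideal $J$ generated
by $N$;
\item[(L3)] the classes of the $\dd\ell_i$ in $V/N$ are linearly independent.
\end{itemize}

\begin{lemma}\label{lin}
If $R$ is linearized at $r$, then $(\hat R,\dd)$ is acyclic in positive weight.
Every closed element of $\hat R^1$ of weight zero is cohomologous to
$\sum\omega_\alpha\dd x^\alpha$, where $x^\alpha$ runs over the $y_a$ and
$q_j$, the $\omega_\alpha$ belong to $R$, and the form
$\sum\omega_\alpha dx^\alpha$ is closed at fixed $r$.
\end{lemma}

\begin{proof}
Filter $\hat R$ by the powers of $J$. The filtration is finite in each degree
$p$. The associated graded complex is
\[
 \Lambda_K(\dd y_a)\otimes_K R\otimes_K\Lambda(V/N).
\]
Its differential is $K$-linear and is induced by a linear map
$\psi:\operatorname{span}_K(q_j)\to V/N$. By (L3) the source of $\psi$ has a
basis consisting of the $\ell_i$, a basis of $\ker\psi$, and further vectors.
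The complex is then a tensor product. It has one algebraic de Rham complex of a
punctured line for each $\ell_i$, one of a line for each further vector, and a
factor with zero differential. Its cohomology is
\[
 \Lambda_K(\dd y_a)\otimes\Lambda(\dd\ell_i/\ell_i)\otimes
 \operatorname{Sym}(\ker\psi)\otimes\Lambda(\operatorname{coker}\psi).
\]
The generators of the first two factors have weight $0$, and those of the last
two have weight $-1$. This proves the first claim.

It also shows that the subalgebra generated by $K$, the $\dd y_a$ and the
$\dd\ell_i/\ell_i$ computes the cohomology in weight zero. By (L1) and (L3)
this subalgebra is isomorphic to the algebra of differential forms at fixed $r$
generated by $K$, $dy_a$ and $d\log\ell_i$. The second claim follows.
\end{proof}

\begin{proposition}\label{suff}
If $R$ is linearized at every eigenvalue, the conclusions of
Theorem~\ref{th1} hold with $F_k^i\in R$.
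\end{proposition}

\begin{proof}
Suppose that the deformation has been brought to the form
$P_\lambda+\epsilon^kB+\cdots$ with coefficients in $R$. Then $d_\lambda B=0$,
and $B$ has degree at most one in $\lambda$. If $k=2$, the coefficients of $B$
are still in $\A$. It suffices to find $Y\in\F^1_k(R)$, independent of
$\lambda$, with $B=d_\lambda Y$. Indeed the flow of $\pm\epsilon^kY$ then
removes $B$, and we proceed by induction.

By Lemma~\ref{acyc}, $B=d_\lambda Y$ for some $Y\in\F^1_k(R_\lambda)$. For
$k=2$ we take $Y\in\F^1_2(\A_\lambda)$. If $Y_+$ has leading term
$\lambda^MY_M$ with $M\ge1$, then $d_1Y_M=0$. The same lemma gives $Y_M=d_1a$,
and adding $d_\lambda(\lambda^{M-1}a)$ to $Y$ lowers $M$. So we may assume that
$Y_+$ does not depend on $\lambda$.

Since $B$ has no poles, each $\res_rY$ is $\dd$-closed, of weight $k-2$. An
exact summand $\dd g$ of the residue is removed by subtracting
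$d_\lambda\int r_xg/(r-\lambda)$ from $Y$. By \eqref{key}, $Y_+$ stays
independent of $\lambda$. Lemma~\ref{lin} shows that this removes all the
residues if $k\ge3$.

For $k=2$ we are left with residues $\sum\omega_\alpha\dd x^\alpha$ as in
Lemma~\ref{lin}. The vector field
\[
 Y_\omega=\int\frac{r_x}{r-\lambda}\sum\omega_\alpha\tD x^\alpha
\]
has coefficients in $R_\lambda$ and has this residue. Its polynomial part does
not depend on $\lambda$. On a small open set of a finite jet space choose $G$
with $\p G/\p x^\alpha=\omega_\alpha$. Since $\tD r=0$, formula \eqref{key}
gives $Y_\omega=d_\lambda\int r_xG/(r-\lambda)$ there. Hence
$d_\lambda Y_\omega=0$ identically. Subtracting the $Y_\omega$ makes $Y$
independent of $\lambda$.

The statement about systems follows once we show that a $d_\lambda$-closed
$X\in\F^1_d(R)$ with $d\ge3$ is zero. Write $X=d_\lambda Y$ with
$Y\in\F^0_{d-1}(R_\lambda)$. The leading coefficient of $Y_+$ is $d_1$-closed,
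so $Y_+=0$ by Lemma~\ref{acyc}(a). The residues of $Y$ are $\dd$-closed
functions of positive weight, so they vanish by Lemma~\ref{lin}.
\end{proof}

\subsection{Arbitrary pencils}\label{sec:gen}

\begin{proof}[Proof of Theorem~\ref{th1}]
Complete $r$ to coordinates $(r,v^a)$ and put
\[
 T=r_x^{-1}\p,\qquad v^a_k=T^kv^a,\qquad q_k=T^kx\quad(k\ge1).
\]
Let $K$ be the field generated by the meromorphic functions of $u$ and the
$v^a_k$, and let $R=K[q_1^{\pm1},q_2,\dots]$. Neither $K$ nor $R$ depends on
the choice of $r$, because the ratios of the $(r_i)_x$ lie in $K$. We show that
$R$ is linearized at $r$, with $\{y\}=\{v^a_k\}$ and the single form
$\ell=q_1=1/r_x$.

Let $V$ be the $K$-span of the $T^k\theta_i$. Put
\[
 w=r_x^{-1}D_\lambda r,\qquad \nu^a=r_x^{-1}\tD v^a ,
\]
and let $w_k,\nu^a_k$ be the values of $T^kw,T^k\nu^a$ at $\lambda=r$. They
belong to $V$, since $r_x^{-1}P_\lambda$ is an operator in $T$ with
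coefficients in $K[\lambda]$. Let $N$ be the span of the $\nu^a_k$.

From $[\tD,\p]=w_x\p$ and $\tD r_x=w_xr_x$ we see that $\tD$ commutes with $T$.
Therefore
\begin{equation}\label{dq}
 \dd q_k=-w_k,\qquad
 \dd v^a_k=r_x\nu^a_k+\text{an $R$-combination of the $\nu^a_l$, $l<k$.}
\end{equation}

The operator $P_\lambda$ is skew-adjoint. So $\varphi$ is a point solution if
and only if $\int\varphi\cdot D_\lambda u\,dx$ vanishes as a linear form in the
jet of $\theta$. We have
\[
 \varphi\cdot D_\lambda u=(\varphi\cdot u_x)\,w+\varphi_a\tD v^a ,
\]
where $\varphi_a$ are the components along the $dv^a$. The distributions
$\varphi\cdot u_x$ and $\varphi_a$ can be prescribed freely. Thus point
solutions are the same as linear relations among the $w_k$ and $\nu^a_k$. Those
that satisfy \eqref{reson} are the relations among $w_1$ and the $\nu^a_k$.
Non-resonance and \eqref{dq} now give (L1) and (L3).

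It remains to show that $\dd V\subset J$. Combine \eqref{Dtheta} with
$\p\theta_i=g_{ij}D_\lambda u^j+\Gamma^k_{ij}u^j_x\theta_k$ and $w^2=0$:
\begin{equation}\label{tDtheta}
 \tD\theta_i=\Gamma^k_{ij}(\tD u^j)\theta_k-w\,g_{ij}\tD u^j .
\end{equation}
The coefficients have poles at $\lambda=r$, so we pass to Laurent series. The
map
\[
 f\mapsto\sum_k(T^kf)|_{\lambda=r}\,z^k/k!
\]
is a ring homomorphism $\hat R[\lambda]\to(\hat R/J)[[z]]$ that sends
$r-\lambda$ to $z$. It extends to $\hat R_\lambda\to(\hat R/J)((z))$. It
annihilates the $\tD u^j$, and hence also the $\tD\theta_i$ by \eqref{tDtheta}.
This says that $\dd T^k\theta_i\in J$ for all $k$. So (L2) holds, and
Proposition~\ref{suff} applies.
\end{proof}

\subsection{Frobenius manifolds}\label{sec:frob}

\begin{proof}[Proof of Theorem~\ref{th2}]
Write $C_X=X\circ{}$. In flat coordinates $\mu$ is constant and skew-symmetric,
and
\begin{equation}\label{dU}
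 \p_XU=C_X+[C_X,\mu].
\end{equation}
Let $\pi$ be the multiplication by a non-zero idempotent in the generalized
eigenspace of $r$. Then \eqref{dU} gives
$\operatorname{tr}(\pi)\,dr(X)=\operatorname{tr}(\pi C_X)$. Two orthogonal
idempotents would give different values of $dr$. Hence the generalized
eigenspace is a local Frobenius algebra, $dr$ is its character, and
$\xi=\grad r$ spans its socle. In particular $\langle\xi,e\rangle=1$.

This time put
\[
 C=u_x\circ{},\qquad T=C^{-1}\p,\qquad q_k=T^k(xe)\quad(k\ge1),\qquad
 \vartheta_k=T^k\theta .
\]
Then $q_1$ is the inverse of $u_x$ for the product $\circ$. For $k\geq2$, $q_k$
equals $-C^{-k-1}u_k$ plus terms of lower order. Let $K$ be the field of
meromorphic functions of $u$, and put $\ell_i=dr_i(q_1)=1/(r_i)_x$. The ring
\[
 R=K[q_k][\ell_i^{-1}]=K[u_s][(\det C)^{-1}]
\]
is the one in the statement. Let $V$ be the $K$-span of the components of the
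$\vartheta_k$.

Set $A_s=(U-\lambda)T+s+\mu$, so that $D_\lambda u=CA_{1/2}\theta$. Formula
\eqref{dU} gives $TA_s=A_{s+1}T$. Hence
\begin{equation}\label{wk}
 W_k:=T^kA_{1/2}\theta=(U-\lambda)\vartheta_{k+1}+(k+\tfrac12+\mu)\vartheta_k .
\end{equation}

Consider $D'=D_\lambda-(D_\lambda u)\circ T$. The existence of a potential
gives $D_\lambda C=\p(D_\lambda u\circ{})$, so $D'$ commutes with $T$. We have
$D'(xe)=-W_0$. We also have $D'\theta=0$. Indeed \eqref{Dtheta} reads
\[
 D_\lambda\theta=-(U-\lambda)^{-1}D_\lambda u\circ(\tfrac12+\mu)\theta
 =D_\lambda u\circ\vartheta_1-(U-\lambda)^{-1}C(W_0\circ W_0),
\]
and $W_0\circ W_0=0$ because $W_0$ is odd. Now apply $T^k$ and put $\lambda=r$,
also in \eqref{wk}. We obtain
\begin{equation}\label{dfrob}
 \dd u=u_x\circ\nu,\qquad \dd q_k=-W_k+\dd u\circ q_{k+1},\qquad
 \dd\vartheta_k=\dd u\circ\vartheta_{k+1},
\end{equation}
where $\nu=W_0-dr(W_0)e$ takes values in the ideal $\ker dr$. Let $N$ be
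spanned by the components of $\nu$, and let $\{y\}=\{v^a\}$. Since $u_x$ is
invertible, $RN$ is spanned by the $\dd v^a$, and (L2) follows.

The elements of $N$ are the forms
\begin{equation}\label{Nform}
 \langle\phi,W_0\rangle=\langle(U-r)\phi,\vartheta_1\rangle
 +\langle(\tfrac12-\mu)\phi,\vartheta_0\rangle,\qquad\langle\phi,e\rangle=0 .
\end{equation}
For (L1) we must show that \eqref{Nform} is non-zero when $\phi\neq0$.
Otherwise $(U-r)\phi=0$ and $\mu\phi=\frac12\phi$. Then $\phi$ lies in the
local algebra of $r$ and is not a multiple of $\xi$. So there is a meromorphic
vector field $X$ with $X\circ\phi=\xi$ and $dr(X)=0$. Differentiating
$(U-r)\phi=0$ along $X$ gives
\[
 (\tfrac32-\mu)\xi+(U-r)\p_X\phi=0 .
\]
Thus $\p_X\phi$ solves \eqref{F}, contrary to the hypothesis.

For (L3), suppose that $\sum c_i\,dr_i(W_1)\in N$. The coefficient of
$\vartheta_2$ is $\sum c_i(r_i-r)dr_i$, so $c_i=0$ whenever $r_i\ne r$. Finally
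\begin{equation}\label{drW}
 dr(W_1)=\langle(\tfrac32-\mu)\xi,\vartheta_1\rangle .
\end{equation}
This has the form \eqref{Nform} exactly when \eqref{F} has a solution. Hence
$R$ is linearized at every eigenvalue.
\end{proof}

The last step shows that a solution of \eqref{F} gives a linear relation
between $\dd r_x$ and the $\dd v^a$. In that case $r$ is resonant.

\subsection{Trios whose third member is a vector field}

\begin{proposition}\label{fail}
Let $f\in\A$ be non-zero and homogeneous of degree $k-1\ge1$, with $\dd f=0$.
Suppose that on the generic curve, with $\lambda=r(u(0))$, the equation
\begin{equation}\label{mom}
 P_\lambda\theta=u_x
\end{equation}
has a solution in $\Q[[x]]^n$. Then there is a deformation
$P_\lambda\pm\epsilon^kB+\cdots$, with
\[
 B=\int\frac{D_\lambda f\,D_\lambda r}{r-\lambda},
\]
that is not quasi-trivial, even modulo $\epsilon^{k+1}$.
\end{proposition}

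\begin{proof}
\emph{The trio.} The expression $r_x\tD f=r_xD_\lambda f-f_xD_\lambda r$ is
polynomial in the derivatives. It has degree at most one in $\lambda$ and
vanishes at $\lambda=r$. So $\hat X=r_x\tD f/(r-\lambda)$ is polynomial and
independent of $\lambda$. By \eqref{key} the vector field $X=\int\hat X$, of
degree $k+1$, is $d_\lambda$-closed. Thus $P_1$, $P_2$ and $X$ commute
pairwise.

\emph{The deformation.} Allow coefficients that are polynomial in $x$, with
$\deg x=-1$. Denote the explicit $x$-derivative by a dot; it is a derivation of
the Schouten bracket. For a formal vector field
$Z=\sum_{j\ge1}\epsilon^{jk}Z_j$ and $\Pi_\lambda=e^{\ad Z}P_\lambda$ we have
\[
 \dot\Pi_\lambda=e^{\ad Z}\Big[\frac{1-e^{-\ad Z}}{\ad Z}\dot Z,\;P_\lambda\Big].
\]
Choose $Z$ so that the first entry of the bracket is $\epsilon^kX$. We can take
$Z_1=\int x\hat X$. Each further equation expresses $\dot Z_j$ through the
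earlier terms, and is solved by integrating a polynomial in $x$. Then
$\deg Z_j=jk$ and $\dot\Pi_\lambda=0$. So $\Pi_\lambda$ is a deformation of the
form \eqref{def}.

Multiply \eqref{key} by $x$ and integrate by parts. This shows that $Z_1$
differs from
\[
 Y=\int\frac{f\,D_\lambda r}{r-\lambda}
\]
by a $d_\lambda$-exact term. Hence the first term of the deformation is
$\pm d_\lambda Y=\pm B$.

\emph{Failure of quasi-triviality.} Let $R$ be the localization of $\A$ at all
non-zero homogeneous elements. Suppose that \eqref{qm} reduces $\Pi_\lambda$
modulo $\epsilon^{k+1}$. If its lowest term has order less than $k$, that term
preserves $P_\lambda$, and we can remove it by composing with its inverse flow.
After finitely many such steps we find $B=d_\lambda Y_0$ with
$Y_0\in\F^1_k(R)$. By Lemma~\ref{acyc}(c),
\[
 Y-Y_0=\int(D_\lambda h+\iota_\p\sigma).
\]
Expand the densities on the generic curve with $\lambda=r(u(0))$, and replace
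$\theta$ by a solution of \eqref{mom}. Then $D_\lambda u_s$ becomes $u_{s+1}$.
Take the residue at $x=0$, which vanishes on total derivatives. On the right
$D_\lambda h$ becomes $h_x$ and $\iota_\p\sigma$ becomes zero, so the residue
is zero. On the left $Y_0$ has no pole, while $fr_x/(r-\lambda)$ has residue
$f\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{block}
Let $r$ have a single Jordan block, of size $m$.
\begin{enumerate}
\item[\rm(a)] $r$ is resonant if and only if $\dd r_x$ is a linear combination
of the $\dd v^a$. In that case, near a generic point, $\dd(\rho r_x)=0$ for
some non-vanishing function $\rho(u)$.
\item[\rm(b)] If $m=1$ there is no non-zero point solution. If $m=2$ the point
solutions form a space of dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
The contraction
$\Gamma^{ij}_{\lambda,j}=\frac12g_\lambda^{is}\p_s\log\det(g_\lambda^{kl})$ has
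no pole. Hence $dr\in\ker g_\lambda$ at $\lambda=r$. This kernel is a line, so
the matrix $G=(g_\lambda^{ab})|_{\lambda=r}$ is invertible. The top coefficient
$\varphi_M$ of a point solution lies in the kernel, and we normalize it to be
$dr$. Then $\varphi\cdot u_x$ has order exactly $M$, and the components
$\varphi_a$ have order less than $M$.

(a) We use the notation of Section~\ref{sec:gen}. By what we have just seen,
the $\nu^a_k$ are independent, and resonance means that $w_1=c_a\nu^a_0$ with
$c_a\in K$. By \eqref{dq} this reads $\dd r_x/r_x=c_a\dd v^a$. Applying $\dd$
shows that $c_adv^a$ is closed at fixed $r$, as a form in all the $v_k^a$. So
the $c_a$ depend only on $u$, and we take $\rho=\exp(-\int c_adv^a)$.

(b) Use $z=r-\lambda$ as the parameter on the curve. By skew-symmetry the
operator $r_x^{-1}P_\lambda$ has the block form
\[
 \begin{pmatrix}
 g^{rr}\p_z+\frac12g^{rr}_z& g^{ra}\p_z+\gamma^a\\[2pt]
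 \p_z\circ g^{ra}-\gamma^a& g^{ab}\p_z+\cdots
 \end{pmatrix},
\]
where $g^{ra}=\beta^az+\cdots$ and $g^{rr}=\alpha z^m+\cdots$. Let
$\varphi_r=\delta^{(M)}(z)+\cdots$ and
$\varphi_a=p_a\delta^{(M-1)}(z)+\cdots$, with $p=0$ if $M=0$.

If $m=1$ then $\alpha\ne0$. The coefficient of $\delta^{(M)}$ in the first row
is $-\alpha(M+\frac12)$, which cannot vanish.

If $m=2$, the coefficient of $\delta^{(M)}$ in the second row gives
$Gp=\gamma+M\beta$, with $\gamma$ evaluated at $z=0$. The coefficient of
$\delta^{(M-1)}$ in the first row gives
$\alpha M^2+(\gamma-M\beta)\cdot p=0$. Therefore, also when $M=0$,
\[
 \big(\alpha-G^{-1}(\beta,\beta)\big)M^2+G^{-1}(\gamma,\gamma)=0 .
\]
The coefficient of $M^2$ is non-zero, since $\det g_\lambda$ vanishes to order
exactly two. So all non-zero point solutions have the same order and
proportional top coefficients. Hence they are proportional.
\end{proof}

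\begin{proof}[Proof of Theorem~\ref{th3}]
We apply Proposition~\ref{fail} to $f=(\rho r_x)^{k-1}$. Only the solvability
of \eqref{mom} has to be checked. On a Frobenius manifold
$\mu e=-\frac{\hat c}2e$, so $\theta=2e/(1-\hat c)$ is a solution.

In general \eqref{mom} prescribes the values of the linear forms
$D_\lambda u^i_s|_{\lambda=r}$ on the jet of $\theta$. It is solvable if these
values respect the linear relations among the forms. This means that
$\int\varphi\cdot u_x\,dx=0$ for every point solution $\varphi$. For a resonant
block of size two, every point solution satisfies \eqref{reson} by
Lemma~\ref{block}(b). The condition holds because $\int\delta'(x)\,dx=0$.
\end{proof}

\section{Examples}

\subsection{Case of two components: the complete list}

\begin{proof}[Proof of Theorem~\ref{th4}]
Take flat null coordinates $u,v$ of $g_1$. If there is a Jordan block, then
$dr$ is its eigencovector by the proof of Lemma~\ref{block}, so $dr$ is null.
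If $g_2=rg_1$, flatness gives $(\log(r-\lambda))_{uv}=0$ for all $\lambda$, and
again $dr$ is null. So we may assume that $r=r(u)$, $g_2^{uu}=0$ and
$g_2^{uv}=r$. With $h=g_2^{vv}$ the metric of the pencil is
\[
 \frac{2\,du\,dv}{r-\lambda}-\frac{h\,du^2}{(r-\lambda)^2}.
\]
It is flat if and only if $h_{vv}=0$. Its Christoffel symbols give \eqref{two}.

If $h=0$, the point solutions are the multiples of $\delta(x)\,du$. Then $r$ is
not resonant, and neither (i) nor (ii) holds. Let $h\neq0$. From \eqref{two} we
find $\dd u=0$ and
\begin{align*}
 \dd v&=(r'-b)u_x\theta_u+h\,\p\theta_v+\tfrac12h_uu_x\theta_v,\\
 \dd u_x/u_x&=(r'+b)\,\p\theta_v+b'u_x\theta_v .
\end{align*}
By Lemma~\ref{block}(a), $r$ is resonant exactly when the second form is a
multiple of the first. If $b\ne r'$ the multiple must be zero, which is (ii).
If $b=r'$ the condition is $bh_u=b'h$, which is (i). Theorems~\ref{th1} and
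\ref{th3} complete the proof.
\end{proof}

\subsection{Case of linear pencils: Balinski\u\i--Novikov algebras}

The pencils of \cite{DLS} have a constant first metric $\eta$. Normalize
$\eta^{12}=1$ and put $u=u^1$, $v=u^2-\frac12\eta^{22}u^1$. In the labelling of
that paper they become \eqref{two} with the following data, where
$\kappa\neq-1$:
\[
\begin{array}{l|ccc}
 & r & b & c\\ \hline
 \mathrm{T3} & -u & 0 & \eta^{22}u\\
 \mathrm{N5} & u & 1 & 2u\\ \mathrm{N3,\ N4,\ N6} & (1+\kappa)u & 1 & -\kappa\eta^{22}u
\end{array}
\]
The resonant pencils are those with $\kappa=0$ and $\kappa=-2$. They are the
two exceptional cases of \cite{DLS}. For all the others, quasi-triviality holds
to every order.

In the exceptional cases we can apply Proposition~\ref{fail} with $k=2$ and
$f=a(r)\rho r_x$, for any non-zero function $a$. Since $B$ is linear in $a$,
the quasi-trivial second-order deformations form a subspace of infinite
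codimension. This proves the suggestion of \cite{DLS} that generic deformations
of these two pencils are not quasi-trivial.

\subsection{Case $\kappa=-2$: a structure of KdV type}

The pair $P_1,P_2$ in \eqref{trio} is \eqref{two} with $r=u$, $b=-1$, $c=0$.
The operator $R_3$ is the Gelfand--Fuks cocycle of the block $-2v\p-v_x$, and
it is compatible with both. Consider
\[
 I=\int(u-\lambda)v,\qquad H=\int\frac{u_x^2}{2(u-\lambda)} .
\]
A direct computation gives
\[
 P_\lambda\,\delta I=0,\qquad R_3\,\delta I=(0,u_{xxx})=-P_\lambda\,\delta H .
\]
If $P_\lambda+\epsilon^2R_3$ were quasi-trivial, then $R_3$ would be the Lie
derivative of $P_\lambda$ along a rational vector field $Y_0$ of degree $2$,
independent of $\lambda$. Differentiating $P_\lambda\delta I=0$ along $Y_0$
gives $P_\lambda\,\delta(Y_0I-H)=0$. A rational covector in the kernel of
$P_\lambda$ cannot depend on derivatives, as one sees from its derivative of
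highest order. So by homogeneity $\delta(Y_0I)=\delta H$. This is impossible,
because the left side is polynomial in $\lambda$.

\subsection{Case of quantum cohomology}

Let $\mathcal X$ be a smooth projective variety whose genus zero potential
converges. Its even cohomology is a Frobenius manifold of charge
$\dim\mathcal X$, usually not semisimple. The operator $\mu$ acts on $H^{2j}$
as $j-\frac12\dim\mathcal X$. If $\dim\mathcal X$ is even, these numbers are
integers. By Theorem~\ref{th2}, every deformation of the pencil is then
quasi-trivial near a generic point.

Now let $\mathcal X$ be a Calabi--Yau threefold. The only eigenvalue $r$ is the
flat coordinate along the unit. Its gradient $\xi$ is the class of a point, so
$\mu\xi=\frac32\xi$. By \eqref{dfrob} and \eqref{drW} we have $\dd r_x=0$.
Equation \eqref{mom} is solved by $\theta=-e$. Proposition~\ref{fail}, with
$f=r_x^{k-1}$, gives deformations that are not quasi-trivial for every $k\ge2$.

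\section{Appendix: proof of Lemma \ref{acyc}}

Let $\iota$ be the $S$-linear odd derivation of $\hat S$ with
\[
 \iota(Du^i_s)=s\,u^i_s,\qquad\iota(\theta_{i,0})=0 .
\]
Then $\iota(\theta_{i,1})=0$ as well. Since $D\theta_i$ involves only the
$\theta_{j,0}$ and $\theta_{j,1}$, the derivation $D\iota+\iota D$ annihilates
$\theta_{i,0}$. On $\Omega$ it is multiplication by the weight. So on a
monomial in the generators it acts as the weight plus the number of factors
$\theta_{i,0}$. It follows that $(\hat S,D)$ is acyclic in positive weight, and
that every closed element of weight zero is cohomologous to an element of
$\Omega$.

Let $\int f\in\F^p_d(S)$ be closed, with $d\geq p+1$. Then $Df=\p\sigma$, where
$\sigma\in\hat S^{p+1}$ has weight $d-p-1$. We have $D\sigma=0$, since $\p$ is
injective in positive $\theta$-degree. If $\sigma=D\sigma'$, then $f-\p\sigma'$
is closed and has positive weight, so $\int f$ is exact. This proves (a).

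If $d=p+1$, we may assume in the same way that $\sigma\in\Omega$. Cartan's
formula gives $\p\sigma=D\iota_\p\sigma$. So $f-\iota_\p\sigma$ is closed of
weight one, and hence exact. Together with (a), this proves (c).

Finally let $R=\A$ and $d=p+1\ge2$. Then $\sigma$ is a closed $(p+1)$-form in
the variables $u^i$ alone. Its coefficients lie in the ring $\mathcal O$ of
holomorphic germs, or in $\mathcal O[\lambda,\chi^{-1}]$. The Poincar\'e lemma
holds over $\mathcal O$ and $\mathcal O[\lambda]$. The quotient
$\mathcal O[\lambda,\chi^{-1}]/\mathcal O[\lambda]$ is the direct sum, over the
eigenvalues, of the spaces of finite sums
\[
 \sum_{k\geq1}c_k(\lambda,v)(r-\lambda)^{-k}
\]
with holomorphic germs $c_k$. On such a space $\p/\p r$ is injective, and its
cokernel consists of the simple poles. By the Poincar\'e lemma in $v$, its de
Rham cohomology is concentrated in degree one. Since $p+1\ge2$, the form
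$\sigma$ is exact. This proves (b).\qed

\begin{thebibliography}{99}

\bibitem{B} A. Barakat, On the moduli space of deformations of bihamiltonian
hierarchies of hydrodynamic type, Adv. Math. 219 (2008), 604--632.

\bibitem{CPS} G. Carlet, H. Posthuma, S. Shadrin, Deformations of semisimple
Poisson pencils of hydrodynamic type are unobstructed, J. Differential Geom.
108 (2018); arXiv:1501.04295.

\bibitem{DLS} A. Della Vedova, P. Lorenzoni, A. Savoldi, Deformations of
non-semisimple Poisson pencils of hydrodynamic type, Nonlinearity 29 (2016);
arXiv:1506.02309.

\bibitem{D} B. Dubrovin, Geometry of 2D topological field theories, Lecture
Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, On Hamiltonian perturbations of
hyperbolic systems of conservation laws I: quasi-triviality of bi-Hamiltonian
perturbations, Comm. Pure Appl. Math. 59 (2006), 559--615.

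\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable
PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{G1} E. Getzler, A Darboux theorem for Hamiltonian operators in the
formal calculus of variations, Duke Math. J. 111 (2002), 535--560.

\bibitem{G2} E. Getzler, The jet-space of a Frobenius manifold and higher-genus
Gromov--Witten invariants, in: Frobenius manifolds, Vieweg, 2004.

\bibitem{LWZ} S.-Q. Liu, Z. Wang, Y. Zhang, Variational bihamiltonian
cohomologies and integrable hierarchies III: linear reciprocal transformations,
Comm. Math. Phys. 403 (2023).

\bibitem{LZ05} S.-Q. Liu, Y. Zhang, Deformations of semisimple bihamiltonian
structures of hydrodynamic type, J. Geom. Phys. 54 (2005), 427--453.

\bibitem{LZ13} S.-Q. Liu, Y. Zhang, Bihamiltonian cohomologies and integrable
hierarchies I: a special case, Comm. Math. Phys. 324 (2013), 897--935.

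\bibitem{LSV} P. Lorenzoni, A. Savoldi, R. Vitolo, Bi-Hamiltonian structures of
KdV type, J. Phys. A 51 (2018), 045202.

\bibitem{OR} P. J. Olver, P. Rosenau, Tri-Hamiltonian duality between solitons
and solitary-wave solutions having compact support, Phys. Rev. E 53 (1996),
1900--1906.

\end{thebibliography}

\end{document}
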